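\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}

\newcommand{\ere}{{\mathbb R}}
\newcommand{\ese}{{\mathbb S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\parskip 6pt

\title{An Elementary Approach to Long-Range Inverse Scattering at a Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Weder and Yafaev that the homogeneous long-range terms of a potential in $\ere^d$, $d\geq 3$, can be reconstructed from the forward singularity of the scattering amplitude at one positive energy. The description of the scattering matrix as a pseudodifferential operator is replaced by one explicit approximate solution of the Schr\"odinger equation and the limiting absorption principle.
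\end{abstract}

\section{Introduction}

The purpose of this paper is to recover the long-range part of a potential from the scattering matrix at a single energy by elementary means. The result is due to Weder and Yafaev \cite[Theorem 5.1]{wy}. We prove both uniqueness and reconstruction, under their assumptions and from their data.

Let us recall some earlier results. They concern real potentials such that
\begin{equation}
|\partial^\alpha V(x)|\leq C_\alpha \la x\ra^{-\rho-|\alpha|}\quad\mbox{for all }\alpha,
\qquad \la x\ra=(1+|x|^2)^{1/2}.
\label{1.1}
\end{equation}
For $\rho>1/2$, Isozaki and Kitada \cite{ik} recovered $V$ from the high-energy limit of the scattering matrix $S(\lambda)$. A time-dependent method for the high-energy problem was introduced by Enss and Weder \cite{ew}. Nicoleau \cite{ni} adapted it to find the asymptotics of $V$ from an arbitrarily small interval of energies. At one fixed energy, the asymptotics of short-range potentials was found by Joshi and S\'a Barreto \cite{js} and by Weder and Yafaev \cite{wy0}, and in the presence of a Coulomb term by Joshi \cite{jo}.

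As in \cite{wy}, the potential $V\in C^\infty(\ere^d)$, $d\geq3$, is real and has, outside some ball, the form
\begin{equation}
V(x)=\sum_{j=1}^N V_j(x)+V_{sr}(x).
\label{1.2}
\end{equation}
The functions $V_j\in C^\infty(\ere^d\setminus\{0\})$ are homogeneous of orders $-\rho_j$, where $1/2<\rho_1<\dots<\rho_N\leq1$, and $V_{sr}\in C^\infty(\ere^d)$ obeys \eqref{1.1} with an exponent $\rho_{sr}>1$. The data are the operators
\begin{equation}
S_\omega(\lambda)=\varphi_\omega S(\lambda)\varphi_\omega,\qquad \omega\in\ese^{d-1},
\label{1.3}
\end{equation}
at one energy $\lambda=k^2$, $k>0$. Here $\varphi_\omega\in C^\infty(\ese^{d-1})$ equals $1$ in a neighborhood of $\omega$, which may be arbitrarily small. The link between the data and the potential is the function
\begin{equation}
\Phi(y,\omega)=\int_{-\infty}^\infty \big(V(y+t\omega)-V(t\omega)\big)\,dt,\qquad y\in\Pi_\omega=\omega^\perp .
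\label{1.4}
\end{equation}

The proof in \cite{wy} starts from a theorem of Yafaev \cite{y98,y03}: $S(\lambda)$ is a pseudodifferential operator with principal symbol $e^{-i\Phi/(2k)}$. Almost all the work lies in that theorem. Its proofs, including the later ones of Nakamura \cite{n1,n2}, go through Isozaki--Kitada modifiers, resolvent estimates localized in phase space, a stationary representation of $S(\lambda)$ and a symbolic calculus. We use neither the theorem nor these tools. The only properties of the operator $-\Delta+V$ that enter our estimates are the existence of the modified wave operators and the limiting absorption principle.

The argument has three steps.

1. We prove a version of Cook's estimate at a fixed energy. Up to an error, $S(\lambda)$ maps the incoming data of an approximate solution of the time-dependent equation to its outgoing data. The error is controlled by the Fourier transform in time of the remainder.

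2. We take a free beam passing through a distant point $y$ in a direction $\omega\perp y$, and multiply it by $e^{-itM}$, where $M$ is the mean of the potential along segments issuing from $y$. This phase is linear in $t$, so it only shifts the energy, and the Fourier transform in time is explicit. It follows that the profile of the beam is an approximate eigenfunction of $S(\lambda)$ with eigenvalue $e^{-i\Phi(y,\omega)/(2k)}$.

3. Hence the data give $\Phi(\cdot,\omega)$ up to a constant and a term $o(1)$. This accuracy is sufficient because $V_j$ contributes to the increments of $\Phi$ a term of order $1-\rho_j\geq0$. No derivative of an error term has to be estimated.

Several ingredients are borrowed. The factor $e^{-itM}$ is Yafaev's modifier \cite{y80} with its center moved to $y$. Step 1 is a variant of the basic argument of Kato's theory of smooth perturbations \cite{ka}. Probing the scattering operator with wave packets is the idea of \cite{ew,ni}. Approximate eigenfunctions of the same type as ours were derived from the symbol of $S(\lambda)$ in the study of its spectrum (see \cite{y98} and \cite[Section 3]{n2}). In a semiclassical setting, Ingremeau \cite{in} found the action of the scattering matrix on Gaussian states by integrating wave packets in time. The separation of the $V_j$ by homogeneity and the use of two-dimensional planes avoiding the origin are taken from \cite{wy}. Our contribution is the direct argument of Steps 1 and 2, together with the observation that its rough conclusion is enough. It does not reprove the theorem on the symbol, which says much more about $S(\lambda)$.

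Section 2 contains the definitions and Step 1. The beam is constructed in Section 3. In Section 4 we derive Radon's formula in the form we need, and in Section 5 we carry out the reconstruction.

\section{Long-Range Scattering}

In this section and the next one, $V$ is any real function satisfying \eqref{1.1} with $1/2<\rho<1$. Since $\rho$ can be decreased, this includes all potentials \eqref{1.2}. The standard facts collected before Lemma~\ref{cook} can be found, for example, in \cite{yl}.

Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\ere^d)$, and let $\hat u$ be the unitary Fourier transform of $u$. For every $u\in L^2(\ere^d)$,
\begin{equation}
(e^{-itH_0}u)(x)=e^{i|x|^2/(4t)}(2it)^{-d/2}\,\hat u(x/(2t))+o(1)
\label{2.1}
\end{equation}
in $L^2(\ere^d)$ as $|t|\to\infty$. We use the same modified free evolution as \cite{wy},
\[
(U_0(t)u)(x)=\exp\Big(i\frac{|x|^2}{4t}-it\int_0^1V(\sigma x)\,d\sigma\Big)(2it)^{-d/2}\,\hat u(x/(2t)).
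\]
By Cook's method \cite{y80}, the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}U_0(t)$ exist. They are isometric, and $HW_\pm=W_\pm H_0$. The formula
\[
(\cF u)(\nu;\mu)=2^{-1/2}\mu^{(d-2)/4}\,\hat u(\mu^{1/2}\nu),\qquad \mu>0,\quad\nu\in\ese^{d-1},
\]
defines a unitary map onto $L^2(\ere^+,L^2(\ese^{d-1}))$ which diagonalizes $H_0$. In this representation ${\bf S}=W_+^*W_-$ acts as multiplication by the scattering matrix $S(\mu)$.

We need two classical estimates, both valid for every $s>1/2$. The first is the Sobolev trace theorem in its dual form:
\begin{equation}
\|\la x\ra^{-s}Pf\|_{L^2(\ere^d)}\leq C\|f\|_{L^2(\ese^{d-1})},\qquad
(Pf)(x)=\int_{\ese^{d-1}}e^{i\la x,\nu\ra}f(\nu)\,d\nu .
\label{2.2}
\end{equation}
The second is the limiting absorption principle \cite{lav,mo} in the form of local $H$-smoothness. If $E$ is the spectral measure of $H$ and $J\subset(0,\infty)$ is a compact interval, then
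\begin{equation}
\int_{-\infty}^\infty\|\la x\ra^{-s}e^{-itH}E(J)v\|^2\,dt\leq C_{J,s}\|v\|^2,\qquad v\in L^2(\ere^d).
\label{2.3}
\end{equation}

So far $S(\mu)$ is defined only for almost all $\mu$. As usual, its value at a prescribed energy $\lambda$ means the value of the weakly continuous representative (on continuity in the energy see, e.g., \cite{is}). This convention, which gives a meaning to the fixed-energy problem, is used only through the relation
\begin{equation}
S(\lambda)=\mbox{w-}\!\lim_{\varepsilon\to0}\ \frac1{2\varepsilon}\int_{\lambda-\varepsilon}^{\lambda+\varepsilon}S(\mu)\,d\mu .
\label{2.4}
\end{equation}
In fact, everything below holds for any weak limit point of these averages.

\begin{lemma}\label{cook}
Let $\lambda>0$ and $s>1/2$. Let $\psi(t)$ be a $C^1$-function of $t\in\ere$ with values in the Sobolev space ${\sf H}^2(\ere^d)$. Suppose that $\|\psi(t)-U_0(t)u_\pm\|\to0$ as $t\to\pm\infty$, where $(\cF u_\pm)(\mu)$ are continuous in $\mu$. Suppose also that
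\[
(H-i\partial_t)\psi(t)=\int e^{-it\mu}\,r(\mu)\,d\mu,\qquad \sup_\mu\|\la x\ra^s r(\mu)\|\leq\eta,
\]
where the integral is taken over a bounded interval. Then
\[
\|S(\lambda)(\cF u_-)(\lambda)-(\cF u_+)(\lambda)\|\leq C\eta,
\]
with $C$ depending only on $V$, $\lambda$ and $s$.
\end{lemma}

\begin{proof}
Let $I=[\lambda-\varepsilon,\lambda+\varepsilon]$ with $\varepsilon<\lambda/2$, and let $h\in L^2(\ese^{d-1})$, $\|h\|=1$. Define $v$ by $(\cF v)(\mu)=h$ for $\mu\in I$ and $(\cF v)(\mu)=0$ otherwise. Put
\[
p(t)=\la x\ra^{-s}e^{-itH}W_+v .
\]
Since $W_+v=E(I)W_+v$, the spectral theorem shows that $p$ contains only the frequencies $e^{-it\mu}$ with $\mu\in I$. By \eqref{2.3} with $J=[\lambda/2,2\lambda]$, we have $\int\|p(t)\|^2dt\leq C\|v\|^2=C|I|$.

The function $e^{itH}\psi(t)$ tends to $W_\pm u_\pm$ as $t\to\pm\infty$, and its derivative is $ie^{itH}(H-i\partial_t)\psi$. Therefore
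\[
({\bf S}u_--u_+,v)=(W_-u_--W_+u_+,W_+v)
=-i\int_{-\infty}^\infty\big(\la x\ra^s(H-i\partial_t)\psi(t),p(t)\big)\,dt .
\]
By Plancherel's theorem in $t$, only the values $r(\mu)$ with $\mu\in I$ contribute to the last integral. So the Schwarz inequality gives
\[
\Big|\int_I\big(S(\mu)(\cF u_-)(\mu)-(\cF u_+)(\mu),h\big)\,d\mu\Big|
\leq (2\pi\eta^2|I|)^{1/2}(C|I|)^{1/2}.
\]
It remains to divide by $|I|$, let $\varepsilon\to0$ using \eqref{2.4} and $\|S(\mu)\|\leq1$, and take the supremum over $h$.
\end{proof}

\section{The Scattering Matrix on Narrow Beams}

Fix a real function $\chi\in C_0^\infty(\ere^d)$ with $\chi(x)=1$ for $|x|\leq1/4$ and $\chi(x)=0$ for $|x|\geq1/2$. For $\omega\in\ese^{d-1}$ and $y\in\Pi_\omega$ with $R=|y|\geq1$, set
\begin{equation}
f_{y,\omega}(\nu)=e^{-ik\la y,\nu\ra}f(\nu),\qquad f(\nu)=c_R\,\chi\big(R^{1/2}(\nu-\omega)\big),\qquad\nu\in\ese^{d-1},
\label{3.1}
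\end{equation}
where $c_R>0$ is determined by $\|f\|=1$. Then $c_R\leq CR^{(d-1)/4}$, so that
\begin{equation}
\|\nabla f\|\leq CR^{1/2},\qquad \|f\|_{C^n}\leq C_nR^{(d-1)/4+n/2}.
\label{3.2}
\end{equation}
Here $\nabla f$ is the gradient on the sphere. The following estimate is all that we need to know about $S(\lambda)$.

\begin{theorem}\label{beam}
Let \eqref{1.1} hold with $1/2<\rho<1$, and let $0<\delta<\rho-1/2$. Then, for every $\lambda=k^2>0$, all $\omega\in\ese^{d-1}$ and all sufficiently large $y\in\Pi_\omega$,
\[
\big\|S(\lambda)f_{y,\omega}-e^{-i\Phi(y,\omega)/(2k)}f_{y,\omega}\big\|\leq C|y|^{-\delta}.
\]
\end{theorem}

We first compute the Fourier transform in time of a free wave multiplied by $e^{-itM}$.

\begin{lemma}\label{free}
Let $(\cF u)(\nu;\mu)=g(\mu)f(\nu)$, where $f\in C^\infty(\ese^{d-1})$ is arbitrary and $g$ is smooth and supported in $[a,b]\subset(0,\infty)$. Let $M\in C^\infty(\ere^d)$ be real, with $|M|+|\la x,\nabla M\ra|\leq a/4$. Then, for $n=0,1,2$ and $s>1/2$,
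\[
t^ne^{-itM}e^{-itH_0}u=\int_{3a/4}^{b+a/4}e^{-it\mu}w_n(\mu)\,d\mu,\qquad
\|\la x\ra^{-n-s}w_n(\mu)\|\leq C\|f\|,
\]
where $C$ does not depend on $f$, $M$ and $\mu$.
\end{lemma}

\begin{proof}
Writing the Fourier integral in polar coordinates, we have
\[
(e^{-itH_0}u)(x)=\int_a^b e^{-it\mu}G(\mu)\,(Pf)(\mu^{1/2}x)\,d\mu,
\]
where $G(\mu)=2^{-1/2}(2\pi)^{-d/2}\mu^{(d-2)/4}g(\mu)$. Multiplication by $e^{-itM(x)}$ shifts $\mu$ by $M(x)$. This gives the required representation with
\begin{equation}
w_0(x,\mu)=G(\kappa^2)\,(Pf)(\kappa x),\qquad \kappa=(\mu-M(x))^{1/2},
\label{3.3}
\end{equation}
and, after integration by parts, with $w_n=(-i\partial_\mu)^nw_0$. Thus $w_n$ is a finite sum of terms
\[
G_\alpha(\kappa^2)\,x^\alpha\,(P(\nu^\alpha f))(\kappa x),\qquad |\alpha|\leq n,
\]
with bounded functions $G_\alpha$ depending only on $g$ and $n$.

For $\mu\in[3a/4,b+a/4]$ we have $a/2\leq\kappa^2\leq b+a/2$. The map $x\mapsto\kappa x$ preserves every ray issuing from the origin, and its derivative along the ray is
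\[
\kappa-(2\kappa)^{-1}\la x,\nabla M\ra\geq 3\kappa/4 .
\]
So it is a diffeomorphism of $\ere^d$ with Jacobian at least $3\kappa^d/4$, and $\la\kappa x\ra\leq C\la x\ra$. After this change of variables the estimate of $w_n$ follows from \eqref{2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beam}]
Define $s>1/2$ by $2s=\rho+1/2-\delta$. The constants $C$ below do not depend on $y$ and $\omega$.

{\it 1. The approximate solution.} Put
\[
V_R(x)=(1-\chi(x/R))V(x),\qquad M(x)=\int_0^1V_R(y+\sigma x)\,d\sigma .
\]
Integrating the derivative of $\sigma V_R(y+\sigma x)$ over $\sigma\in[0,1]$, we see that
\begin{equation}
M(x)+\la x,\nabla M(x)\ra=V_R(y+x).
\label{3.4}
\end{equation}
Since $V_R$ vanishes in the ball of radius $R/4$, we have $|\partial^\alpha V_R(y+x)|\leq C_\alpha(R+|x|)^{-\rho-|\alpha|}$. Using $R+\sigma|x|\geq\sigma(R+|x|)$ and $\int_0^1\sigma^{-\rho}d\sigma<\infty$, we obtain
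\begin{equation}
|\partial^\alpha M(x)|\leq C_\alpha(R+|x|)^{-\rho-|\alpha|}.
\label{3.5}
\end{equation}
Fix $g\in C_0^\infty(\ere^+)$ with $g(\lambda)=1$. Let $(\cF u)(\nu;\mu)=g(\mu)f(\nu)$, with $f$ from \eqref{3.1}, and define $\psi$ by
\[
\psi(x+y,t)=e^{-itM(x)}(e^{-itH_0}u)(x).
\]
This is a smooth function of $t$ with values in the Schwartz class. By \eqref{3.5}, Lemma~\ref{free} applies when $R$ is large.

{\it 2. Its incoming and outgoing data.} In this step $y$ is fixed. Set
\[
\Phi_\pm(\nu)=\int_0^{\pm\infty}\big(V_R(y+\tau\nu)-V(\tau\nu)\big)\,d\tau .
\]
We compare the modifying phases of $\psi(t)$ and $U_0(t)$ at the point $x=2t\xi$, $\xi\neq0$. By \eqref{3.5}, $tM(2t\xi-y)-tM(2t\xi)\to0$ as $t\to\pm\infty$. Hence
\[
tM(2t\xi-y)-t\int_0^1V(2\sigma t\xi)\,d\sigma
=\int_0^t\big(V_R(y+2\tau\xi)-V(2\tau\xi)\big)\,d\tau+o(1),
\]
which tends to $(2|\xi|)^{-1}\Phi_\pm(\xi/|\xi|)$. Now apply \eqref{2.1} to $u(\cdot-y)$, whose Fourier transform is $e^{-i\la y,\xi\ra}\hat u(\xi)$. By dominated convergence in $\xi$, we find that $\|\psi(t)-U_0(t)u_\pm\|\to0$, where
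\[
\hat u_\pm(\xi)=e^{-i\Phi_\pm(\xi/|\xi|)/(2|\xi|)}\,e^{-i\la y,\xi\ra}\,\hat u(\xi).
\]
The functions $(\cF u_\pm)(\mu)$ are continuous in $\mu$, and
\begin{equation}
(\cF u_\pm)(\lambda)=e^{-i\Phi_\pm/(2k)}f_{y,\omega}.
\label{3.6}
\end{equation}

{\it 3. The remainder.} Let $Q(x)=(V-V_R)(y+x)$. We differentiate $\psi$ and use \eqref{3.4} together with the identity $(x_j+2it\partial_j)e^{-itH_0}=e^{-itH_0}x_j$. The result is
\begin{align*}
((H-i\partial_t)\psi)(\cdot+y,t)=e^{-itM}\Big(&\sum_{j=1}^d(\partial_jM)\,e^{-itH_0}(x_ju)\\
&+\big(it\Delta M+t^2|\nabla M|^2+Q\big)e^{-itH_0}u\Big).
\end{align*}
Since $x_j$ acts on $\hat u$ as $i\partial/\partial\xi_j$,
\[
(\cF x_ju)(\nu;\mu)=g_1(\mu)\,\nu_jf(\nu)+g_2(\mu)\,(\nabla f)_j(\nu),
\]
where $g_1$, $g_2$ are smooth, depend only on $g$ and vanish outside its support. So Lemma~\ref{free} applies to every term. It gives the representation required in Lemma~\ref{cook}, with
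\begin{equation}
r(\cdot+y,\mu)=\sum_{j=1}^d(\partial_jM)\,w^{(j)}+i(\Delta M)\,w_1+|\nabla M|^2w_2+Qw_0 .
\label{3.7}
\end{equation}
Here $\|\la x\ra^{-n-s}w_n\|\leq C$ and, by \eqref{3.2}, $\|\la x\ra^{-s}w^{(j)}\|\leq CR^{1/2}$.

We have to multiply \eqref{3.7} by $\la x+y\ra^s$ and estimate the $L^2$-norm. Both $\la x\ra$ and $\la x+y\ra$ are at most $2(R+|x|)$. By \eqref{3.5}, the sum over $j$ and the next two terms contribute at most
\[
C\sup_x\Big(R^{1/2}(R+|x|)^{2s-1-\rho}+(R+|x|)^{2s-1-\rho}+(R+|x|)^{2s-2\rho}\Big)\leq CR^{-\delta}.
\]
The function $Q$ is bounded uniformly in $R$ and is supported in the ball $|x+y|\leq R/2$, which the beam misses. Indeed, let $x$ be in this ball and let $\nu$ be in the support of $f$. Then $|\la y,\nu\ra|=|\la y,\nu-\omega\ra|\leq R^{1/2}$. Thus the gradient of $\la x,\nu\ra$ on the sphere satisfies
\[
|x-\la x,\nu\ra\nu|\geq|y-\la y,\nu\ra\nu|-R/2\geq R/4
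\]
for large $R$, while $|x|\leq 3R/2$. Integrating by parts $n$ times on the sphere, we get $|(Pf)(\kappa x)|\leq C_nR^{-n}\|f\|_{C^n}$. By \eqref{3.2} and \eqref{3.3}, the contribution of $Qw_0$ decays faster than any power of $R$, uniformly in $\mu$. Lemma~\ref{cook} and \eqref{3.6} now yield
\begin{equation}
\big\|S(\lambda)e^{-i\Phi_-/(2k)}f_{y,\omega}-e^{-i\Phi_+/(2k)}f_{y,\omega}\big\|\leq CR^{-\delta}.
\label{3.8}
\end{equation}

{\it 4. Freezing the phases.} The gradient in $\nu$ of the integrand in $\Phi_\pm$ is
\[
\tau\big((\nabla V_R)(y+\tau\nu)-(\nabla V)(\tau\nu)\big).
\]
It is bounded by $C|\tau|^{-\rho}$ for all $\tau$. For $|\tau|\geq2R$ we may replace $V_R$ by $V$, and the mean value theorem gives the bound $CR|\tau|^{-1-\rho}$. Therefore $|\nabla\Phi_\pm|\leq CR^{1-\rho}$, and on the support of $f$
\[
|\Phi_\pm(\nu)-\Phi_\pm(\omega)|\leq CR^{1/2-\rho}\leq CR^{-\delta}.
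\]
Since $\|S(\lambda)\|\leq1$, we can replace the functions $\Phi_\pm$ in \eqref{3.8} by the numbers $\Phi_\pm(\omega)$. Finally, $V_R=V$ on the line $y+\tau\omega$, so that $\Phi_+(\omega)-\Phi_-(\omega)=\Phi(y,\omega)$.
\end{proof}

\section{Inversion of the Radon Transform}

Let $v\in C^\infty(\ere^d\setminus\{0\})$, $d\geq3$, be homogeneous of negative order. The $X$-ray transform of its gradient,
\begin{equation}
X(y,\omega;v)=\int_{-\infty}^\infty(\nabla v)(y+t\omega)\,dt,\qquad y\in\Pi_\omega\setminus\{0\},
\label{4.1}
\end{equation}
converges absolutely. We recover $v$ from it by Radon's original formula \cite{ra}, whose derivation takes a few lines.

Given $x\neq0$, choose orthonormal vectors $e_1,e_2$ orthogonal to $x$. Put
\[
e(\theta)=e_1\cos\theta+e_2\sin\theta,\qquad m(p)=\int_0^{2\pi}v(x+pe(\theta))\,d\theta .
\]
Then $m(0)=2\pi v(x)$, $m(\infty)=0$ and $m'\in L^1(\ere^+)$. For $q>0$ and $t\in\ere$,
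\[
\int_0^{2\pi}v\big(x+qe(\theta)+te'(\theta)\big)\,d\theta=m(p),\qquad p=(q^2+t^2)^{1/2}.
\]
Differentiating in $q$ and integrating in $t$, we obtain
\[
\frac1q\int_0^{2\pi}\big\la e(\theta),X(x+qe(\theta),e'(\theta);v)\big\ra\,d\theta=\int_{-\infty}^\infty\frac{m'(p)}{p}\,dt .
\]
Now integrate over $q>0$. In polar coordinates on the half-plane, the right-hand side becomes $\pi\int_0^\infty m'(p)\,dp=-2\pi^2v(x)$. This gives the following result.

\begin{prop}\label{radon}
Let $v\in C^\infty(\ere^d\setminus\{0\})$, $d\geq3$, be homogeneous of negative order. Then, for all $x\neq0$,
\begin{equation}
v(x)=-\frac1{2\pi^2}\int_0^\infty\frac{dq}{q}\int_0^{2\pi}\big\la e(\theta),X(x+qe(\theta),e'(\theta);v)\big\ra\,d\theta .
\label{4.2}
\end{equation}
\end{prop}

\section{Reconstruction Theorem}

We return to potentials \eqref{1.2}, discarding any terms $V_j$ that vanish identically. From the data \eqref{1.3} and the test functions \eqref{3.1}, which do not depend on $V$, we form
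\begin{equation}
A(y,\omega)=\big(S_\omega(\lambda)f_{y,\omega},f_{y,\omega}\big),\qquad \Psi(y,\omega)=-2k\arg A(y,\omega).
\label{5.1}
\end{equation}
Fix $\omega$. For large $|y|$ we have $\varphi_\omega=1$ on the support of $f_{y,\omega}$, and Theorem~\ref{beam} gives
\begin{equation}
A(y,\omega)=e^{-i\Phi(y,\omega)/(2k)}(1+o(1)),\qquad |y|\to\infty .
\label{5.2}
\end{equation}
Both $A$ and $\Phi$ are continuous in $y$. Hence $\arg A$ has a continuous branch outside a ball in $\Pi_\omega$, and we use such a branch in \eqref{5.1}. The exterior of a ball in $\Pi_\omega$ is connected because $d\geq3$. So, whatever the branch,
\[
\Psi(y,\omega)=\Phi(y,\omega)+c(\omega)+o(1),\qquad |y|\to\infty .
\]

Take $y,y_0\in\Pi_\omega\setminus\{0\}$ and let $\tau\to\infty$. The lines through $\tau y$ and $\tau y_0$ with direction $\omega$ eventually lie in the region where \eqref{1.2} holds. The integrals of $V_{sr}$ along them are $O(\tau^{1-\rho_{sr}})=o(1)$. By the homogeneity of the $V_j$,
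\begin{equation}
\Psi(\tau y,\omega)-\Psi(\tau y_0,\omega)=\sum_{j=1}^N\tau^{1-\rho_j}D_j(y,y_0,\omega)+o(1),
\label{5.3}
\end{equation}
where
\[
D_j(y,y_0,\omega)=\int_{-\infty}^\infty\big(V_j(y+t\omega)-V_j(y_0+t\omega)\big)\,dt .
\]
The component of \eqref{4.1} along $\omega$ is zero, so differentiation in $y\in\Pi_\omega$ gives
\begin{equation}
X(y,\omega;V_j)=\nabla_yD_j(y,y_0,\omega).
\label{5.4}
\end{equation}
In particular, by Proposition~\ref{radon}, no $D_j$ vanishes identically.

The exponents $1-\rho_j$ in \eqref{5.3} are nonnegative and strictly decreasing. Therefore the terms are found one after another:
\begin{equation}
D_j=\lim_{\tau\to\infty}\tau^{\rho_j-1}\Big(\Psi(\tau y,\omega)-\Psi(\tau y_0,\omega)-\sum_{l<j}\tau^{1-\rho_l}D_l\Big).
\label{5.5}
\end{equation}
Here $\rho_j$ is identified as the only number for which the limit is finite for all $y,y_0,\omega$ and is not identically zero. The process stops when the expression in parentheses tends to zero for all $y,y_0,\omega$, and this determines $N$. Formula \eqref{5.4} then produces the same $X$-ray transforms that are extracted in \cite{wy} from the logarithmic derivative of the symbol, and \eqref{4.2} gives $V_j$.

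We have arrived at the theorem of Weder and Yafaev.

\begin{theorem}\label{main}
Let $d\geq3$, and let the real potential $V\in C^\infty(\ere^d)$ have the form \eqref{1.2} for large $|x|$. Assume that $V_j\in C^\infty(\ere^d\setminus\{0\})$ is homogeneous of order $-\rho_j$, where $1/2<\rho_1<\dots<\rho_N\leq1$, and that $V_{sr}\in C^\infty(\ere^d)$ obeys \eqref{1.1} with an exponent $\rho_{sr}>1$. Let $\lambda>0$ be arbitrary. Then every family of operators \eqref{1.3} determines all the functions $V_1,\dots,V_N$ uniquely. They are reconstructed, without prior knowledge of $N$ or of the $\rho_j$, by formulae \eqref{5.1}, \eqref{5.5}, \eqref{5.4} and the inversion \eqref{4.2} of the $X$-ray transform.
\end{theorem}

\begin{remark}
{\rm The supports of the $f_{y,\omega}$ shrink to the point $\omega$, so these functions tend weakly to zero as $|y|\to\infty$. Hence \eqref{5.2} is preserved if a compact operator is added to each $S_\omega(\lambda)$. In this sense only the leading forward singularity of the scattering amplitude is used.

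Another choice of the modified free evolution replaces $S(\lambda)$ by $e^{-i\theta_+}S(\lambda)e^{i\theta_-}$, where $\theta_\pm$ are real continuous functions on the sphere. This multiplies the right-hand side of \eqref{5.2} by $e^{i(\theta_-(\omega)-\theta_+(\omega))}$ and changes only the constant $c(\omega)$. The same formulae therefore reconstruct the $V_j$ from any of these scattering matrices, as in \cite[Remark 5.2]{wy}.}
\end{remark}

\end{document}
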